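\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Tr}[1]{\langle T_{\mu\nu}\rangle^{\text{#1}}_{\text{ren}}}
\newcommand{\dk}{\frac{d^3k}{(2\pi)^3}}

\begin{document}

\title{\bf Adiabatic regularization for spin-$1$ fields:\\ the massless limit and its infrared corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In adiabatic regularization, the stress-energy tensor of a Proca field minus that of a minimally coupled scalar is expected to approach the Maxwell tensor as the mass goes to zero. The existing derivation assumes that the field modes leave no finite remainder. We drop this assumption and compute the remainder for the in-vacuum of any flat FLRW universe with $a\sim(-\eta)^\beta$ in the far past and an arbitrary later history. Up to a local logarithm, the Proca tensor has a massless limit if and only if $|\beta|<2$, and that limit is the sum of the Maxwell and massless scalar tensors. The expected relation with the massive scalar holds for $-1<\beta<2$ and fails by a finite amount at both endpoints. A de Sitter past leaves the cosmological term $-3H^4g_{\mu\nu}/16\pi^2$. A dust-dominated contraction leaves a stiff fluid, whose energy density we prove to be strictly negative using the spectral theory of the quartic oscillator.
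\end{abstract}

\section{Introduction}

A time-dependent metric excites quantum fields and adds curvature-dependent divergences to their stress-energy tensor. In a spatially flat Friedmann-Lema\^{i}tre-Robertson-Walker (FLRW) spacetime,
\be ds^2=a^2(\eta)\,(d\eta^2-d\vec x^{\,2})\ , \ee
adiabatic regularization \cite{PF,ZS} removes these divergences by subtracting from each Fourier mode its WKB expansion up to fourth order,
\be\label{ren} \langle T_{\mu\nu}\rangle_{\text{ren}}=\int\dk\,\big[T_{\mu\nu}(k,m)-T^{(0-4)}_{\mu\nu}(k,m)\big]\ . \ee
The subtractions are defined for $m>0$, and massless theories are reached as limits. For spin $1$ the limit is delicate, because the longitudinal polarization has no counterpart in Maxwell theory \cite{CC}.

Mara\~n\'on-Gonz\'alez and Navarro-Salas \cite{MN23,MN24} obtained the subtractions for the three physical polarizations of the Proca field and arrived at
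\be\label{old} \lim_{m\to0}\Big(\Tr{Proca}-\Tr{scalar}\Big)=\Tr{Maxwell}\ , \ee
where the scalar is minimally coupled and has the same mass. Their argument evaluates the subtraction terms and assumes that the modes contribute nothing finite. The same decomposition appears in the effective action \cite{BBS}. It also appears in Hadamard renormalization \cite{BF}, where the state is taken to be regular as $m\to0$ (see the discussion in \cite{BFQ}). The massless limit of the field algebra was studied in \cite{SS}.

Two known facts about scalar fields suggest that the assumption needs checking. First, the energy of a massless scalar is infrared divergent in a range of power-law universes \cite{FP}. Second, in de Sitter space the massless limit of the Bunch-Davies tensor \cite{BD} differs from that of the massless Allen-Folacci states \cite{AF}, because $m^2\langle\phi^2\rangle$ stays finite (see also \cite{AIS}). Our aim is to determine what replaces (\ref{old}) when the state is the vacuum of the far past. This requires estimates that are uniform in the mass over an infinite time interval.

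In Sec.~\ref{modes} we put the Proca and scalar modes in a common form and recall the subtractions. In Sec.~\ref{vacuum} we construct the in-vacuum for $a\sim(-\eta)^\beta$ and reduce the massless limit to an infrared problem. In Sec.~\ref{maxwell} we solve that problem. We prove (\ref{old}) for $-1<\beta<2$, find the finite corrections (\ref{dS}) and (\ref{dust}) at the two endpoints, and show that the Proca tensor by itself has a limit, up to a local logarithm, exactly when $|\beta|<2$. Section~\ref{summary} contains the conclusions. The Appendix proves that the correction at $\beta=2$ does not vanish.

We set $\hbar=c=1$. Primes denote $d/d\eta$, and $\Hc=a'/a$.

\section{Mode equations and adiabatic subtractions}\label{modes}

\subsection{Modes and stress-tensor components}

After eliminating $A_0$, the Proca Hamiltonian density in conformal time is
\[ \tfrac12\big[\vec E^2+\vec B^2+m^2a^2\vec A^2+(\nabla\cdot\vec E)^2/m^2a^2\big]\ . \]
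For a transverse mode ($\perp$) we put $A=\chi$, $E=\Pi$. For the longitudinal mode ($\parallel$) we put $A=k\chi/m$, $E=m\Pi/k$. For the scalar ($\phi$), $\chi$ is the field itself. In all three cases
\be\label{eom} \chi'=\frac{\Omega}{Z}\,\Pi\ ,\qquad \Pi'=-\Omega Z\chi\ ,\qquad \chi\Pi^*-\chi^*\Pi=i\ , \ee
with $\Omega=\sqrt{k^2+m^2a^2}$. Writing $q=m^2a^2/\Omega^2$ and $Z'/Z=\gamma\Hc$, we have
\be
\begin{aligned}
Z_\perp&=\Omega\ , & Z_\parallel&=k^2a^2/\Omega\ , & Z_\phi&=a^2\Omega\ ,\\
\gamma_\perp&=q\ , & \gamma_\parallel&=2-q\ , & \gamma_\phi&=2+q\ .
\end{aligned}
\ee
The energy densities per mode are
\be\label{rho}
\begin{aligned}
2\rho_\perp&=\frac{|\Pi|^2+k^2|\chi|^2}{a^4}+\frac{m^2|\chi|^2}{a^2}\ ,\\
2\rho_\parallel&=\frac{|\Pi|^2}{a^6}+\frac{m^2|\Pi|^2}{k^2a^4}+\frac{k^2|\chi|^2}{a^2}\ ,\\
2\rho_\phi&=\frac{|\Pi|^2}{a^6}+\frac{k^2|\chi|^2}{a^2}+m^2|\chi|^2\ .
\end{aligned}
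\ee
Each has the form $\rho=\sum_n e_na^{-n}$ with $e_n\ge0$ and $n\in\{0,2,4,6\}$. The pressure is $P=\sum_n(n/3-1)e_na^{-n}$, so $|P|\le\rho$. We write $T_i(k,m)$ for the pair $(\rho,P)$ of polarization $i$. The Proca field contributes $2T_\perp+T_\parallel$.

By (\ref{eom}), the vector $(\Pi,k\chi,m\chi)$ obeys a linear system whose coefficients are $O(k+m)$. For the longitudinal mode the same is true of $(\Pi,m\Pi/k,k\chi)$. Hence, on compact time intervals,
\be\label{slow} |e_n'|\le C\,(k+m)\,\rho\ . \ee
Throughout, $C$ and $c$ are positive constants that may depend on the background and on the compact time interval considered, but not on $k$ or on $m\le1$.

\subsection{Adiabatic subtractions}

In the spirit of \cite{ZS}, we use the real vector $v=(J,K,M)$ with
\be J=\frac{|\Pi|^2}{Z}+Z|\chi|^2\ ,\qquad K=\frac{|\Pi|^2}{Z}-Z|\chi|^2\ ,\qquad M=2\,\mathrm{Re}\,\chi\Pi^*\ . \ee
It satisfies $J^2-K^2-M^2=1$ and
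\be\label{sys} J'=2\Omega\alpha K\ ,\qquad K'=2\Omega(\alpha J-M)\ ,\qquad M'=2\Omega K\ ,\qquad \alpha\equiv-\frac{\gamma\Hc}{2\Omega}\ . \ee
In these variables
\be \rho=\frac{\Omega J}{2a^4}\ ,\qquad P=\frac{\Omega}{6a^4}\big[(1-q)J+\gamma K\big]\ . \ee

The adiabatic expansion is generated by iterating
\[ M=\alpha J-\frac{K'}{2\Omega}\ ,\qquad K=\frac{M'}{2\Omega}\ ,\qquad J=\sqrt{1+K^2+M^2} \]
from $(1,0,0)$. It is the only normalized formal solution with this leading term, so it coincides with the WKB expansion. The series for $J$ and $K$ contain only even orders and the series for $M$ only odd ones, starting with $M^{(1)}=\alpha$.

Since $\Omega'=\Hc q\Omega$ and $q'=2\Hc q(1-q)$, the term of order $n$ in $v$ is $\Omega^{-n}$ times a polynomial in $q$. Its coefficients are built from $\Hc$ and its derivatives and have adiabatic order $n$. Thus
\be\label{form} T_i^{(n)}=\Omega^{1-n}\times(\text{polynomial in }q)\ . \ee
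At $m=0$ the longitudinal and scalar systems are identical, and $\alpha_\perp=0$. So the polynomial in $2T^{(4)}_\perp+T^{(4)}_\parallel-T^{(4)}_\phi$ has no constant term, and the momentum integral of this combination is finite and independent of $m$.

We take its value from Ref.~\cite{MN24} (Sec.~3 and Appendix B there):
\be\label{local} -\int\dk\,\big[2T^{(4)}_\perp+T^{(4)}_\parallel-T^{(4)}_\phi\big]=\Tr{Maxwell}\ . \ee
The right-hand side is the conserved tensor of the Maxwell conformal vacuum, with
\be \rho^{\text{Maxwell}}=\frac{58\Hc^4+9\Hc'^2-18\Hc\Hc''}{480\pi^2a^4}\ . \ee

We also need the tensor of the massless minimally coupled scalar at a renormalization scale $\bar\mu$,
\be\label{zero} \langle T_{\mu\nu}\rangle^0_{\bar\mu}=\int\dk\,\big[T_\phi(k,0)-T_\phi^{(0-2)}(k,0)-T_\phi^{(4)}(k,\bar\mu)\big]\ . \ee
By (\ref{form}), it depends on $\bar\mu$ only through a local tensor multiplied by $\log\bar\mu$. We call this term the local logarithm.

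\section{The in-vacuum and its infrared behavior}\label{vacuum}

Let $a$ be smooth and positive on $-\infty<\eta<\eta_+$, with $\eta_+>-1$. With $\tau=-\eta$, we assume that for some $\epsilon>0$
\be\label{past} a=A\,\tau^\beta\,b(\tau)\ ,\qquad |\partial_\tau^j(b-1)|\le C_j\,\tau^{-j-\epsilon}\qquad(\tau\ge1,\ j\ge0)\ . \ee
The later history is unrestricted. We choose the unit of length so that $A=1$.

For a fluid with $P=w\rho$ one has $\beta=2/(1+3w)$. Thus $\beta<-1$ is power-law inflation, $\beta=-1$ is a de Sitter past with Hubble rate $H=1/A$, $\beta=0$ is a static past, and $\beta>0$ is a contraction. Dust corresponds to $\beta=2$.

\subsection{Uniform adiabatic estimates}

Let $U$ be the propagator of (\ref{sys}). It preserves the cone $J\ge\sqrt{K^2+M^2}$, and every vector is a difference of two vectors of comparable size in this cone. To bound $U$ it is therefore enough to bound $J$ on the cone.

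On the cone, $|J'|\le\gamma|\Hc|J$. Hence $U$ is bounded on compact intervals. For $\tau\ge1$ we have $0\le\gamma\le3$, and $\Hc$ equals $-\beta/\tau$ plus an integrable term. It follows that
\be\label{U1} \|U(\tau_1,\tau_2)\|\le C\max\left\{\frac{Z(\tau_1)}{Z(\tau_2)},\frac{Z(\tau_2)}{Z(\tau_1)}\right\}\qquad(\tau_1,\tau_2\ge1)\ . \ee

A better bound holds while the mode is adiabatic. Define
\be \tau_*=\frac1k\quad(\beta\le0)\ ,\qquad \tau_*=\frac1{\max(k,k_m)}\quad(\beta>0)\ ,\qquad k_m\equiv m^{1/(1+\beta)}\ . \ee
For $\tau\ge\max(1,\tau_*)$ we have $\tau\Omega\ge c\,\tau/\tau_*$. A term of adiabatic order $n$ in $v$ is then $O((\tau_*/\tau)^n)$, and its derivative carries one more factor $1/\tau$. Equation (\ref{sys}) gives
\[ (J-\alpha M)'=-\alpha'M\ . \]
Where $|\alpha|\le1/2$, the quantity $J-\alpha M$ is comparable to $J$ and changes by at most a factor $\exp(2\int|\alpha'|d\tau)\le C$. The rest of the range has bounded length in $\log\tau$ and is covered by (\ref{U1}). Therefore
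\be\label{U2} \|U(\tau_1,\tau_2)\|\le C\qquad\big(\tau_1,\tau_2\ge\max(1,\tau_*)\big)\ . \ee

The adiabatic series truncated at an odd order $n$, denoted $v^{[n]}$, solves (\ref{sys}) up to the residual $(0,0,M^{(n)\prime})$. Hence
\be v(\eta)=v^{[n]}(\eta)-\int_{-\infty}^\eta U(\eta,\eta_1)\,\big(0,0,M^{(n)\prime}(\eta_1)\big)\,d\eta_1 \ee
is an exact solution that tends to $(1,0,0)$ in the far past. By (\ref{U2}) there is only one such solution. It is normalized, and it fixes $(\chi,\Pi)$ up to a constant phase. This defines the \emph{in-vacuum}, which in de Sitter space is the Bunch-Davies state.

Taking $n=1$ and $n=5$ gives, respectively,
\begin{align}
|v-(1,0,0)|&\le C\,\tau_*/\tau &&\big(\tau\ge\max(1,\tau_*)\big)\ ,\label{early}\\
|T_i-T_i^{(0-4)}|&\le C_\delta\,k^{-4} &&(k\ge\delta>0)\ .\label{UV}
\end{align}

Because (\ref{early}) is uniform, the in-vacuum has a \emph{continuity property}. Suppose that the coefficients of (\ref{sys}) converge on compact intervals, possibly after rescaling time by a factor comparable to $\tau_*$. Then $v$ converges to the in-solution of the limiting system. In particular, for fixed $k$ and $m\to0$,
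\be\label{modewise} v_\perp\to(1,0,0)\ ,\qquad v_\parallel\ \text{and}\ v_\phi\to v_\phi(k,0)\ . \ee

\subsection{Reduction to the infrared}

Fix $0<\delta\le1$ and let
\be I_i(\delta,m)=\int_{k<\delta}\dk\,T_i(k,m)\ . \ee
We split (\ref{ren}) at $k=\delta$ and let $m\to0$.

For $k>\delta$, Eqs.~(\ref{UV}) and (\ref{modewise}) allow dominated convergence. The transverse integrand tends to zero, and the longitudinal and scalar integrands have the same limit.

For $k<\delta$, the subtractions of orders $0$ and $2$ are $O(1/k)$ and converge to their massless values. These cancel between $\parallel$ and $\phi$, and they equal $I_\perp(\delta,0)$ for each transverse mode. The fourth-order combination in (\ref{local}) is $O(q\,\Omega^{-3})$, so its integral concentrates at $k=O(m)$ and yields the full Maxwell tensor.

Therefore, whenever the infrared integrals are finite,
\be\label{red}
\begin{split}
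\Tr{Proca}-\Tr{scalar}={}&\Tr{Maxwell}+2\big[I_\perp(\delta,m)-I_\perp(\delta,0)\big]\\
&+I_\parallel(\delta,m)-I_\phi(\delta,m)+o(1)\ .
\end{split}
\ee
The same argument shows that (\ref{red}) remains true if the massive scalar is replaced by $\langle T_{\mu\nu}\rangle^0_{\bar\mu=m}$ and $I_\phi(\delta,m)$ by $I_\phi(\delta,0)$. It also shows that, after the local logarithm is removed, $\Tr{Proca}-2I_\perp-I_\parallel$ has a finite limit.

This derivation used only (\ref{UV}) and (\ref{modewise}). It thus applies on any flat FLRW background to any family of homogeneous and isotropic states with those two properties. Suppose also that the $I_i$ stay bounded as $m\to0$. By (\ref{slow}), the time derivatives of the integrals $\int_{k<\delta}e_n\,d^3k$ are $O(\delta+m)$. Letting $m\to0$ along a subsequence and then $\delta\to0$, these integrals become constants.

Consequently, every limit point of the left-hand side of (\ref{red}) differs from the Maxwell tensor by
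\be\label{fluids} \rho=c_0+\frac{c_2}{a^2}+\frac{c_4}{a^4}+\frac{c_6}{a^6}\ ,\qquad P=-c_0-\frac{c_2}{3a^2}+\frac{c_4}{3a^4}+\frac{c_6}{a^6}\ . \ee
The remainder neglected in (\ref{old}) is thus described by four constants. We now compute it for the in-vacuum.

\subsection{Infrared bounds}

Let $k\le1$, and let a star denote evaluation at $\tau_*$. Equations (\ref{U1}) and (\ref{early}) give, for $1\le\tau\le\tau_*$,
\be\label{J} |M|\le J\le C\,\frac{Z_*}{Z}\quad(\beta>0)\ ,\qquad |M|\le J\le C\,\frac{Z}{Z_*}\quad(\beta\le0)\ . \ee

For $\beta>0$, $\Omega_*$ is comparable to $1/\tau_*$ and $\Omega(\tau=1)\le C/\tau_*$. Inserting (\ref{J}) in $\rho=\Omega J/2a^4$ at $\tau=1$, we find
\be\label{Bplus} \rho_\perp\le C\ ,\qquad \rho_\parallel,\ \rho_\phi\le C\,\max(k,k_m)^{1-2\beta}\ . \ee
For $\beta\le0$ we use instead $k\le\Omega_*\le k+Cmk^{-\beta}$, and find
\be\label{Bminus} \rho_\perp\le\frac Ck\ ,\qquad \rho_\parallel\le C\,(k^{1+2\beta}+mk^\beta)\ ,\qquad \rho_\phi\le C\,(k^2+m^2)\,k^{2\beta-1}\ . \ee
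These bounds extend to any compact time interval, since $U$ is bounded there.

\section{Relation to Maxwell theory}\label{maxwell}

\subsection{The regular range}

The bounds (\ref{Bplus}) and (\ref{Bminus}) provide $m$-independent majorants that are integrable against $k^2dk$ near $k=0$. They do so for every $\beta$ in the transverse case, for $|\beta|<2$ in the longitudinal case, and for $-1<\beta<2$ in the scalar case. For the massless scalar the range is $|\beta|<2$, in agreement with \cite{FP}.

In each of these ranges dominated convergence gives $I_i(\delta,m)\to I_i(\delta,0)$. The two versions of (\ref{red}) then yield, at every time,
\begin{align}
\lim_{m\to0}\Big(\Tr{Proca}-\langle T_{\mu\nu}\rangle^0_{\bar\mu=m}\Big)&=\Tr{Maxwell} &&(-2<\beta<2)\ ,\label{main1}\\
\lim_{m\to0}\Big(\Tr{Proca}-\Tr{scalar}\Big)&=\Tr{Maxwell} &&(-1<\beta<2)\ .\label{main2}
\end{align}
We next examine what happens outside these ranges.

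\subsection{Inflationary past}

\emph{The case $\beta<-1$.} Put $\tau=y/k$ and let $k\to0$ at fixed $y$. Then $ma/k\to0$ uniformly in $m\le1$. For both $\parallel$ and $\phi$, the continuity property gives
\[ k^{1-2\beta}|\chi|^2\to\frac\pi4\,y^{1-2\beta}\,\big|H^{(1)}_{1/2-\beta}(y)\big|^2\ , \]
and the right-hand side has a positive limit as $y\to0$.

Now $(|\chi|^2)'=\Omega M/Z$. By (\ref{J}), between $\tau=y/k$ and $\tau=1$ the quantity $k^{1-2\beta}|\chi|^2$ changes by at most
\[ C\int_1^{y/k}\Omega\,d\tau\le C\,(y+m)\ . \]
Choosing $y$ and $m$ small, we obtain $|\chi|^2\ge c\,k^{2\beta-1}$ at $\tau=1$ for all small $k$. Hence
\be \rho_\phi\ge c\,m^2k^{2\beta-1}\ ,\qquad \rho_\parallel\ge c\,k^{2\beta+1}\ . \ee
These bounds persist at other times because $U^{-1}$ is bounded on compact intervals. For every sufficiently small $m>0$, the scalar energy is therefore infinite when $\beta<-1$, and the Proca energy is infinite when $\beta\le-2$.

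\medskip
\emph{The case $\beta=-1$.} Only the scalar needs further study. Define $r=-\tau^3\Pi/\chi$ and $\sigma=-\log\tau$. Equation (\ref{eom}) becomes
\be\label{ric} \frac{d\log\chi}{d\sigma}=-\frac r{b^2}\ ,\qquad \frac{dr}{d\sigma}=-3r+k^2\tau^2b^2+m^2b^4+\frac{r^2}{b^2}\ . \ee
Fix a small $y$. As $(k,m)\to(0,0)$, the state at $\tau=y/k$ tends to that of the massless mode $(1-iy)e^{iy}/\sqrt{2k^3}$. For $k$ and $m$ small enough, depending on $y$, we therefore have there
\[ |r|\le2y^2\ ,\qquad 2k^3|\chi|^2=1+O(y^2)\ . \]

As long as $|r|\le b^2/2$, Eq.~(\ref{ric}) gives $d|r|/d\sigma\le-\frac52|r|+C(k^2\tau^2+m^2)$. It follows that
\be\label{rb} |r|\le C\,(k^2\tau^2+m^2)\qquad(1\le\tau\le y/k)\ , \ee
and this bound in turn keeps $r$ small on the whole interval.

We integrate the second equation in (\ref{ric}) over this interval, using (\ref{rb}) and $b-1=O(\tau^{-\epsilon})$. The result is
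\[ \int\frac r{b^2}\,d\sigma=\Big(\frac{m^2}3+O(m^4)\Big)\log\frac yk+O(y^2+m^2)\ . \]
At $\tau=1$ we thus have
\be |\chi|^2=\frac1{2k^3}\Big(\frac ky\Big)^{2m^2/3+O(m^4)}e^{O(y^2+m^2)}\ . \ee
Modes with $k$ bounded away from zero do not contribute to $m^2\int|\chi|^2d^3k$ in the limit, and $y$ is arbitrary. Therefore
\be \lim_{m\to0}\int_{k<\delta}\dk\,\frac{m^2|\chi|^2}2=\frac3{16\pi^2}\ . \ee

By (\ref{rb}), $|\Pi|^2\le C(k^4+m^4)|\chi|^2$ at $\tau=1$. So for small $\delta$ the other two terms of $\rho_\phi$ contribute $O(\delta^2+m^2)$. The integrals $I_\perp$ and $I_\parallel$ vanish as $\delta\to0$, uniformly in $m$.

This gives $c_0=-3/16\pi^2$ and $c_2=c_4=c_6=0$ in (\ref{fluids}). Restoring $A=1/H$, we have at all times
\be\label{dS} \lim_{m\to0}\Big(\Tr{Proca}-\Tr{scalar}\Big)=\Tr{Maxwell}-\frac{3H^4}{16\pi^2}\,g_{\mu\nu}\qquad(\beta=-1)\ . \ee
Here $H$ is the Hubble rate of the far past, whatever the later expansion.

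Exact de Sitter space provides a check. In units of $H^4g_{\mu\nu}/960\pi^2$, the known massless limits are $-57$ for the Proca field \cite{MN23} and $61$ for the scalar \cite{BD}. The Maxwell value is $62$, and indeed $-57-61=62-180$.

\subsection{Contracting past}

Let $\beta\ge2$. The relevant momenta are now $k=\kappa k_m$ with $\kappa$ fixed. In the variable $y=k_m\tau$, the system (\ref{sys}) tends to the one with $a=y^\beta$, mass $1$ and momentum $\kappa$. Let $(\hat\chi,\hat\Pi)$ be its in-mode, for $i=\parallel$ or $\phi$. By the continuity property,
\[ k_m^{2\beta-1}\,|\Pi(y/k_m)|^2\to|\hat\Pi(y)|^2\ . \]

We have $(|\Pi|^2)'=-\Omega ZM$. By (\ref{J}), for small $y$ the left-hand side above changes by at most $C_\kappa y$ between $\tau=y/k_m$ and $\tau=1$. Hence at $\tau=1$
\be\label{N} k_m^{2\beta-1}|\Pi|^2\to N_i(\kappa)\equiv\lim_{y\to0}|\hat\Pi(y)|^2\ . \ee

This limit is positive. Indeed, the scaled equation has a real solution with $\chi_0\to1$ and $\Pi_0=O(y^{2\beta+1})$ as $y\to0$, while $\hat\chi=O(y^{1-2\beta})$. The constant $\chi_0\hat\Pi-\hat\chi\Pi_0$ therefore equals $\hat\Pi(0)$. It cannot vanish, because a normalized mode is not a multiple of a real solution.

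The other terms in (\ref{rho}) are negligible. By (\ref{J}), $|\Pi|\le C\sqrt{Z_*}$ for $\tau\le\tau_*$, and $|\chi_*|\le C/\sqrt{Z_*}$. Integrating $|\chi'|\le(a^{-2}+m^2/k^2)|\Pi|$ gives $|\chi|\le C_\kappa\sqrt{Z_*}$ at $\tau=1$. Those terms are thus suppressed by $k^2$, $m^2$ or $m^2/k^2$, all of which tend to zero. Using (\ref{slow}), we conclude that at every time
\be\label{stiff} k_m^{2\beta-1}\,\rho_i\ \ \text{and}\ \ k_m^{2\beta-1}\,P_i\ \longrightarrow\ \frac{N_i(\kappa)}{2a^6}\ . \ee

\medskip
\emph{The case $\beta>2$.} The bound (\ref{Bplus}) supplies the integrable majorant $\kappa^2\max(1,\kappa)^{1-2\beta}$. Therefore
\be\label{div} \rho^{\text{Proca}}_{\text{ren}}\sim P^{\text{Proca}}_{\text{ren}}\sim\frac{C_\parallel}{a^6}\,m^{-\frac{2\beta-4}{\beta+1}}\ ,\qquad C_i=\frac1{4\pi^2}\int_0^\infty\kappa^2N_i\,d\kappa\in(0,\infty)\ . \ee
The scalar diverges in the same way, with $C_\phi$ in place of $C_\parallel$.

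\medskip
\emph{The case $\beta=2$.} The majorant is no longer integrable, so we estimate the difference $T_\parallel-T_\phi$. Let $k_m\le k\le1$. On $1\le\tau\le1/k_m$ we have $ma/k\le C/\kappa$, so both $Z_\parallel$ and $Z_\phi$ are comparable to $ka^2$. With $G(\tau)=\max\{1,(k\tau)^{-4}\}$, Eqs.~(\ref{U1}), (\ref{U2}) and (\ref{early}) give
\[ |v|\le CG\ ,\qquad \|U(\tau_1,\tau_2)\|\le C\,\frac{G(\tau_1)}{G(\tau_2)}\quad(\tau_1\le\tau_2)\ . \]

The coefficients of (\ref{sys}) at mass $m$ and at mass zero differ by $O(m^2\tau^4/k+m^2\tau^3/k^2)$. Since $m=k_m^3$, the integral of this difference up to $\tau=1/k_m$ is $O(1/\kappa)$. At $\tau=1/k_m$ the two solutions differ by $O(1/\kappa)$, by (\ref{early}). Duhamel's formula then gives
\[ |v(k,m)-v(k,0)|\le C\,k^{-4}/\kappa \]
at $\tau=1$. The same holds on any compact interval, where the coefficients differ by $O(m^2/k^2)=O(1/\kappa)$.

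Since $v_\parallel=v_\phi$ at $m=0$, we obtain $|T_\parallel-T_\phi|\le Ck^{-3}/\kappa$. Together with (\ref{Bplus}), this bounds the integrand of $I_\parallel-I_\phi$, in the variable $\kappa$, by $C\min(\kappa^2,\kappa^{-2})$. We may therefore insert (\ref{stiff}) in (\ref{red}). Restoring $A$, we find
\be\label{dust}
\begin{split}
\lim_{m\to0}\Big(\Tr{Proca}-\Tr{scalar}\Big)={}&\Tr{Maxwell}\\
&-\frac{\Delta A^2}{a^6}\,(2u_\mu u_\nu-g_{\mu\nu})\qquad(\beta=2)\ ,
\end{split}
\ee
where $u^\mu$ is the comoving velocity and
\be\label{Delta} \Delta=\frac1{4\pi^2}\int_0^\infty\kappa^2\,(N_\phi-N_\parallel)\,d\kappa\ >\ \frac1{6\pi^2}\ . \ee

The number $\Delta$ is independent of $b$ and of the later history. The inequality is proved in the Appendix, which also shows that $\int\kappa^2N_\phi\,d\kappa=\infty$. By Fatou's lemma $I_\phi$ diverges as $m\to0$, and hence so does $I_\parallel$. The Proca tensor alone thus has no limit at $\beta=2$, even after the local logarithm is removed.

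\medskip
The table collects the results. The middle column is understood up to the local logarithm.

\begin{center}
\begin{tabular}{lll}
\hline
Past & Proca tensor as $m\to0$ & Relation (\ref{old})\\
\hline
$\beta\le-2$ & infinite for small $m$ & both terms infinite\\
$-2<\beta<-1$ & Maxwell $+$ massless scalar & scalar term infinite\\
$\beta=-1$ & Maxwell $+$ massless scalar & fails, see (\ref{dS})\\
$-1<\beta<2$ & Maxwell $+$ massless scalar & holds\\
$\beta=2$ & diverges & fails, see (\ref{dust})\\
$\beta>2$ & diverges, see (\ref{div}) & fails if $C_\parallel\ne C_\phi$\\
\hline
\end{tabular}
\end{center}

\section{Summary and conclusions}\label{summary}

We have computed the contribution of the modes to the massless limit of the Proca stress-energy tensor, which Refs.~\cite{MN23,MN24} assumed to vanish. For states that are uniformly adiabatic in the ultraviolet, converge mode by mode as in (\ref{modewise}), and have bounded infrared energy, this contribution is a sum of four perfect fluids. For the in-vacuum it is fixed by the far past.

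The Proca tensor tends to the Maxwell tensor plus that of a massless scalar exactly when $|\beta|<2$. The Ford-Parker threshold for a massless scalar thus also governs the massless limit of the spin-$1$ field.

The comparison with a scalar of the same mass is more fragile. It holds for $-1<\beta<2$ and acquires finite corrections at the endpoints, which are the two pasts that generate scale-invariant spectra \cite{Wands}.

\begin{itemize}
\item The de Sitter correction is the known zero-mode energy of a light scalar \cite{AF,AIS}. The longitudinal Proca mode has no such term, since its frozen energy redshifts as $a^{-2}$ \cite{GMR}.
\item The dust correction appears to be new. Both fields produce a divergent stiff fluid, and the two divergences cancel only up to a finite negative remainder. During the dust era $A^2/a^6\simeq H^4/16$, with $H$ the instantaneous Hubble rate, so the remainder scales like the trace anomaly. It survives any smooth bounce.
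\end{itemize}

One question is left open. For $\beta>2$ we have found the leading divergence of each tensor, but we have not excluded that $C_\parallel=C_\phi$ for some values of $\beta$. This does not affect the threshold for the Proca tensor itself.

\appendix
\section{Positivity of $\Delta$}

Let $\beta=2$, $z=\kappa^2$ and $\omega=e^{i\pi/3}$. Put $\hat\chi=\psi/y^2$ for the scalar and $\hat\Pi=\kappa y^2\psi$ for the longitudinal mode. The scaled equations become
\be \partial_y^2\psi+\Big(z+y^4-\frac{l(l+1)}{y^2}\Big)\psi=0\ , \ee
with $l=1$ for the scalar and $l=2$ for the longitudinal mode. Up to a phase, the in-mode behaves as $e^{iy^3/3}/\sqrt2\,y$ at large $y$.

We use the following standard facts \cite{Sibuya,DT}. The equation
\[ -\partial_x^2\Psi+\Big(x^4+\frac{l(l+1)}{x^2}\Big)\Psi=E\,\Psi \]
has a solution $\Psi_l(x,E)$, entire in $E$, with $\Psi_l\sim x^{-1}e^{-x^3/3}$ as $x\to\infty$ in $|\arg x|<\pi/2$. Write
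\[ \Psi_l=D_l(E)\,\big[u_-+W_l(E)\,u_+\big]\ , \]
where $u_-$ and $u_+$ are $x^{-l}$ and $x^{l+1}$ times power series in $x^2$ that start with $1$. Then
\be D_l(E)=D_l(0)\prod_n\Big(1-\frac E{E_{l,n}}\Big)\ , \ee
where the $E_{l,n}>0$ are the eigenvalues on the half-line. By the min-max principle, $E_{2,n}\ge E_{1,n}$.

Up to a phase, the in-mode is $\psi=\Psi_l(ye^{-i\pi/6},\omega z)/\sqrt2$. Hence $N_\phi=\frac92|D_1(\omega z)|^2$ and $N_\parallel=\frac z2|D_2(\omega z)|^2$, so that
\be\label{F} \Delta=\frac9{16\pi^2}\int_0^\infty(F_1-F_2)\,\frac{dz}z\ ,\qquad F_1=z^{3/2}|D_1(\omega z)|^2\ ,\quad F_2=\frac{z^{5/2}}9|D_2(\omega z)|^2\ . \ee

At $E=0$ one has $\Psi_l=\sqrt{2x/3\pi}\,K_\nu(x^3/3)$ with $\nu=(2l+1)/6$. This gives
\[ D_1(0)=1\ ,\qquad D_2(0)=\frac{6^{1/3}\,\Gamma(5/6)}{\sqrt\pi}=1.157\ldots \]
The trace of the Green function at $E=0$ is
\be \zeta_l\equiv\sum_n\frac1{E_{l,n}}=\frac13\int_0^\infty x\,(I_\nu K_\nu)\Big(\frac{x^3}3\Big)\,dx=\frac{\Gamma(\frac13)\,\Gamma(\frac16)}{4\sqrt\pi\,3^{4/3}}\,\frac{\Gamma(\nu+\frac13)}{\Gamma(\nu+\frac23)}\ . \ee
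Thus $\zeta_1=0.591\ldots$ and $\zeta_2=0.508\ldots$

\medskip
\emph{The range $z\le4$.} We have $|1-\omega t|^2=1-t+t^2$. The function $\log(1-t+t^2)+t$ vanishes at $t=0$ and increases for $t\ge0$. Applying this to each factor of the products gives
\[ F_1\ge z^{3/2}e^{-\zeta_1z}\ ,\qquad \frac{F_2}{F_1}\le\frac{D_2(0)^2}9\,z\,e^{(\zeta_1-\zeta_2)z}\le\frac z4\ . \]
The weight $z^{1/2}(1-z/4)$ on $[0,4]$ has total mass $32/15$ and mean $12/7$. By Jensen's inequality,
\be\label{low} \int_0^4(F_1-F_2)\,\frac{dz}z\ge\int_0^4z^{1/2}\Big(1-\frac z4\Big)e^{-0.6z}\,dz\ge\frac{32}{15}\,e^{-36/35}>0.76\ . \ee

\medskip
\emph{The range $z\ge4$.} The functions $\Psi_l(x,E)$ and $\Psi_l(\omega x,\omega^{-2}E)$ solve the same equation. Evaluating their Wronskian at infinity and at the origin gives the quantum Wronskian relation \cite{DT}
\be \omega^{2l+1}\,W_l(\omega^{-2}E)-W_l(E)=\frac{2\,\omega^{l-1}}{(2l+1)\,D_l(E)\,D_l(\omega^{-2}E)}\ . \ee
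For the quartic potential this relation closes after three steps, as in Voros's functional equation for $l=0$ \cite{Voros}.

Apply it at $E=-z$, $-\omega^{-2}z$ and $-\omega^{-4}z$, and add the three equations with weights $1$, $\omega^{2l+1}$ and $\omega^{2(2l+1)}$. Since $\omega^{3(2l+1)}=-1$, the left-hand sides sum to $-2W_l(-z)$. We obtain
\be\label{three} -(2l+1)\,W_l(-z)\,|D_l(\omega z)|^2=(-1)^l+\frac{2\,\mathrm{Re}\big[\omega^{1-l}D_l(\omega z)\big]}{D_l(-z)}\ . \ee

To bound $W_l(-z)$, compare the positive function $f=\Psi_l(x,-z)/D_l(-z)$ with the decaying solution $f_0$ of the same equation without the $x^4$ term:
\[ f_0=\frac{1+\kappa x}x\,e^{-\kappa x}\quad(l=1)\ ,\qquad f_0=\frac{1+\kappa x+\kappa^2x^2/3}{x^2}\,e^{-\kappa x}\quad(l=2)\ . \]
The coefficients of $x^{l+1}$ in these functions are $W_1^0=\kappa^3/3$ and $W_2^0=-\kappa^5/45$.

Now integrate $\partial_x(f_0\,\partial_xf-f\,\partial_xf_0)=x^4ff_0$ over the half-line. The $x^4$ term changes $u_-$ by $O(x^{6-l})$, which does not affect the boundary term at the origin when $l\le2$. Therefore
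\[ (2l+1)\,\big[W_l^0-W_l(-z)\big]=\int_0^\infty x^4ff_0\,dx>0\ . \]

Inserting this in (\ref{three}) gives
\be F_1\ge1-2\delta_1\sqrt{F_1}\ ,\qquad F_2\le1+2\delta_2\sqrt{F_2}\ , \ee
with $\delta_1=z^{-3/4}/D_1(-z)$ and $\delta_2=3z^{-5/4}/D_2(-z)$. The product formula implies $D_l(-z)\ge D_l(0)\,\zeta_lz$. Hence $\delta_1\le1.7\,z^{-7/4}$ and $\delta_2\le5.2\,z^{-9/4}$.

The first inequality gives $F_1\ge1-2\delta_1$, trivially so if $F_1>1$. For $z\ge4$ we have $\delta_2<0.23$, so the second gives $\sqrt{F_2}\le\delta_2+\sqrt{1+\delta_2^2}<1.26$. Thus
\be F_1\ge1-3.4\,z^{-7/4}\ ,\qquad F_2\le1+13.2\,z^{-9/4}\qquad(z\ge4)\ . \ee
The first of these bounds shows that $\int\kappa^2N_\phi\,d\kappa$ diverges. Together they give
\be\label{high} \int_4^\infty(F_1-F_2)\,\frac{dz}z\ge-3.4\cdot\frac47\cdot4^{-7/4}-13.2\cdot\frac49\cdot4^{-9/4}>-0.44\ . \ee

By (\ref{low}) and (\ref{high}), the integral in (\ref{F}) exceeds $0.3$. Hence $\Delta>2.7/16\pi^2>1/6\pi^2$, which is (\ref{Delta}).

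\end{document}
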